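\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\nl}{\mathsf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\bf\large CRITICAL ENERGY OF THE ORDER-CHAOS TRANSITION\\ FOR YANG-MILLS FIELDS IN THE HOMOGENEOUS\\ (ANTI-)SELF-DUAL BACKGROUND FIELD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The two-mode Yang-Mills model of Kuvshinov and Piatrou is studied analytically for small values of its parameter $s$. To leading order, the order-chaos transition is proved to occur at the energy density $E_c=8H^2/(25\ln^2|s|)$, rather than at the value $H^2/2$ inferred from numerical calculations. Below $E_c$, invariant tori fill asymptotically the whole energy surface. Above $E_c$ there are horseshoes. The limiting distribution of finite-time Lyapunov exponents is found across the transition. Without the mass terms, the model has horseshoes at every sufficiently small energy.
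\end{abstract}

\section*{Introduction}

Analytical and numerical studies of spatially homogeneous Yang-Mills fields show chaotic motion at every energy density \cite{MST,CS81}. A Higgs condensate makes most of the motion regular at low energy \cite{MSTH}, although Chirikov and Shepelyansky \cite{CS82} argued that a chaotic component can survive there.

Kuvshinov and Piatrou \cite{KP} proposed that a homogeneous (anti-)self-dual background has the same regularizing effect. Their model contains the background strength $H$ and a parameter $s$. They concluded that there is a regular region at low energy, and that for small $s$ it ends at the energy density $H^2/2$. For $s=0$ they reported only regular trajectories below this value. For small $s$ these conclusions rest on numerical evidence, and we know of no later proof or sharper result.

The closest analytical work concerns magnetic traps. Arnold \cite{Ar} and Braun \cite{Br} proved that invariant tori confine particles in such traps. Chirikov \cite[Sec.~3.1]{Ch} reduced a trap model heuristically to the standard map and applied the reduction to massive Yang-Mills fields. He located the border of chaos by comparing an exponentially small jump of the adiabatic invariant with a large shear of the phase. We follow his idea.

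In this work the reduction is proved for the model of \cite{KP}, with two-sided bounds on the jump. This establishes the regular region for small $s$ and corrects the critical energy, which tends to zero with $s$. The tools are Neishtadt's averaging \cite{Ne}, continuation to complex time as in Slutskin's work \cite{Sl}, the inner equation method \cite{GL,HM}, KAM theory \cite{Mo,Po,Sh} and the anti-integrable limit \cite{AA}. No numerical calculation is used.

\section{Background field and the model}

The background is the SU(2) potential $B^c_\mu=Bn^cb_{\mu\nu}x_\nu$, where $n^c$ is a constant color vector and $b_{\mu\nu}$ is a constant (anti-)self-dual tensor. In \cite{KP} its chromomagnetic part is retained and two homogeneous fluctuations $A^1_1=q_1$, $A^2_2=q_2$ are added. The resulting energy density is
\begin{equation}\label{model}
E=\tfrac12(\dot q_1^2+\dot q_2^2)+\tfrac12(gq_1q_2-H)^2+\tfrac18g^2H^2(x^2q_1^2+y^2q_2^2).
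\end{equation}
We take (\ref{model}) as the definition of the model. Here $g,H>0$, the coordinates $x,y$ are parameters, and $s=gHxy$.

Measure $q_j$ in units of $\sqrt{H/g}$ and time in units of $1/\sqrt{gH}$. Then
$$
\dot q_1^2+\dot q_2^2+(q_1q_2-1)^2+a^2q_1^2+b^2q_2^2=\eps^2,
$$
$$
\eps=\sqrt{2E}/H,\qquad a=\tfrac12\sqrt{gH}\,|x|,\qquad b=\tfrac12\sqrt{gH}\,|y|,\qquad |s|=4ab .
$$
For small $\eps$ the motion follows one of the two branches of the hyperbola $q_1q_2=1$. They are exchanged by $q\to-q$. By the energy surface we mean its component with $q_1,q_2>0$. The allowed region then consists of two narrow channels, joined at the diagonal $q_1=q_2$.

\section{Slow and fast variables of the system}

Put
$$
\sigma=\tfrac12(q_1^2-q_2^2),\qquad q_1q_2=1+\eps W,\qquad r=\tfrac12|q|^2=\sqrt{\sigma^2+(1+\eps W)^2}.
$$
The coordinates $\sigma$ and $\eps W$ are conformal. Denote their momenta by $\eps P$ and $\eps\Pi$. The symplectic form is $\eps^2(d\Pi\wedge dW+\eps^{-1}dP\wedge d\sigma)$. Dividing this form and the energy by $\eps^2$, we obtain
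\begin{equation}\label{ham}
\mathcal H=r(P^2+\Pi^2)+\tfrac12W^2+U=\tfrac12,\qquad U=\frac{a^2(r+\sigma)+b^2(r-\sigma)}{2\eps^2}.
\end{equation}

Trajectories are geodesics of the metric $r^{-1}(1-W^2-2U)(d\sigma^2+\eps^2dW^2)$. With $W'=\eps\,dW/d\sigma=\Pi/P$, their equation for $U=0$ is
\begin{equation}\label{geo}
W''=-(1+W'^2)\left[\frac{W}{1-W^2}+\frac{\eps(1+\eps W-\sigma W')}{2r^2}\right].
\end{equation}
We use it only for bounded $\sigma$, small $W,W'$, $|r|^2\geq\eps$, and $a,b$ exponentially small in $1/\eps$. There the terms due to $U$ and their derivatives are $O(\eps^9)$, and they are absorbed in the error terms below.

In the channels we set $\rho=\sqrt{1+\sigma^2}$, $\omega=\sqrt{2\rho}$ and make the canonical change
$$
W=\omega^{1/2}u,\qquad \Pi=\omega^{-1/2}v,\qquad P=p-\eps\,\frac{\omega_\sigma}{2\omega}\,uv .
$$
The action $I$ and phase $\theta$ of the fast oscillation are defined by
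$$
z=\frac{u-iv}{\sqrt2}=\sqrt I\,e^{i\theta},\qquad z^*=\frac{u+iv}{\sqrt2}=\sqrt I\,e^{-i\theta}.
$$
For complex solutions $z$ and $z^*$ are independent variables.

\section{Stability of the model}

\subsection{Critical energy density}

An \emph{excursion} is the part of a trajectory between two successive crossings of the diagonal. Its \emph{amplitude} is the maximum of $|q|$. Let $\mathcal P$ be the Poincar\'e map from one crossing to the next, in the coordinates $(W,\Pi)$. The Lyapunov exponent of a point over $N$ excursions is
$$
\Lambda_N=N^{-1}\ln\|D\mathcal P^N\|,
$$
evaluated at its first crossing (we put $\Lambda_N=0$ where this is undefined). For $s\ne0$ the energy surface is compact. Fractions and distributions refer to its normalized Liouville measure. Put
$$
E_c=\frac{8H^2}{25\ln^2|s|}.
$$

\begin{theorem}
Let $s\to0$ with $x/y\neq0$ fixed, and let $E=\kappa E_c$ with $\kappa>0$ fixed.

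(a) Invariant tori with quasi-periodic motion fill a fraction at least $\min(1,\kappa^{-1/2})-o(1)$ of the energy surface.

(b) Let $\kappa\le25$, $N\to\infty$ and $\ln N=o(|\ln|s||)$. Then, in distribution,
$$
\frac{\Lambda_N}{|\ln|s||}\longrightarrow\frac54\max\left(0,\ \Xi-\kappa^{-1/2}\right),
$$
where $\Xi$ is uniformly distributed on $[0,1]$.
\end{theorem}

Thus the limiting fraction of strongly unstable trajectories is zero for $E\le E_c$. For $E_c\le E\le25E_c$ it equals $1-\sqrt{E_c/E}$. The next theorem concerns infinite times and includes the case $a=b=0$.

\begin{theorem}
Fix $\lambda>2/5$ and $0<\xi_0<2/5<\xi'<\xi''<\min(\lambda,2)$. The following hold for all sufficiently small $\eps$ and all $0\le a,b\le e^{-\lambda/\eps}$.

(a) There are invariant tori whose excursions have amplitude of order $e^{\xi_0/\eps}$.

(b) There is a horseshoe, that is, a compact invariant set on which $\mathcal P^2$ is conjugate to a full shift. Its topological entropy per excursion is at least $(5\xi''/2-1)/\eps$.

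(c) Some trajectory has both an excursion of amplitude less than $e^{\xi'/\eps}$ and an excursion of amplitude greater than $e^{\xi''/\eps}$.
\end{theorem}

In particular, for $x=y=0$ there is a horseshoe at every sufficiently small energy. For fixed $x/y\ne0$ and $\kappa>1$, choose $2/5<\lambda<2\sqrt\kappa/5$. For small $s$, Theorem 2 then gives a horseshoe at every energy between $\kappa E_c$ and a bound independent of $s$.

\subsection{Motion in the channels}

Throughout the proofs we fix $\lambda>0$ and $0<\xi_1<\xi_2<\min(\lambda,2)$, and assume $a,b\le e^{-\lambda/\eps}$. We consider actions $I=e^{-\xi/\eps}$ with $\xi_1\le\xi\le\xi_2$. We choose, in this order, a small number
$$
0<\eta<\tfrac1{10}\min(\xi_1,\,2-\xi_2,\,\lambda-\xi_2),
$$
a large number $L$, and a small $\eps$. Put $\beta=e^{-\eta/\eps}$. Implied constants do not depend on $\eps,a,b,\xi$.

The symbol $\nl$ denotes any quantity $O(e^{-(cL-C)/\eps})$ with $c>0$ and $C$ independent of $L$. By the choice of $L$, it is smaller than any prescribed power of $e^{-1/\eps}$.

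Cover the channels by the complex patches
$$
|\sigma\mp R|<R/2,\qquad |p|,\ |z|^2,\ |z^*|^2<100R^{-1/2},\qquad L/2\le R\le e^{2\xi_2/\eps}.
$$
Let $m(\sigma)=U|_{W=0}$. On all patches $m=O(\beta^2)$.

\begin{lemma}
On the union of the patches there is a real-analytic canonical change of variables, moving each coordinate by $O(\eps)$, after which
$$
\mathcal H=h(\sigma,p,I)+\nl,\qquad h=\rho p^2+\omega I+m+O(\eps/R).
$$
\end{lemma}

\begin{proof}
On a slightly larger patch, $r-\rho=O(\eps/R)$ and $P-p=O(\eps R^{-3/2})$. Hence $\mathcal H=\rho p^2+\omega I+m+f$ with $f=O(\nu)$, where $\nu=\eps/R$. In the variables $\sigma/R$, $R^{1/2}p$, $R^{1/4}z$, $R^{1/4}z^*$ the patch has fixed size. The Hamiltonian is bounded there, and the coefficient of the scaled action is bounded away from zero. The slow part of the Poisson bracket has the factor $\nu$ relative to the fast part. These bounds do not depend on $R$ or $L$.

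We apply Neishtadt's iteration \cite{Ne}. One step composes $\mathcal H$ with the time-one flow of the function $\chi$ defined by $\omega\,\partial_\theta\chi=f-\langle f\rangle$ and $\langle\chi\rangle=0$. Here $\langle\cdot\rangle$ is the mean over $\theta$, and $\langle f\rangle$ is added to $h$. If the scaled patch is narrowed by $d$, Cauchy estimates bound the new remainder by $C(\nu|f|/d+|f|^2/d^2)$.

Two steps with fixed $d$ give $f=O(\nu^3)$. We then make $n=[cL/\eps]$ steps with $d=1/(100n)$. Since $\nu\le2\eps/L$, each of them halves the remainder if $c$ is a small absolute constant. The scaled displacements, and the additions to $h$ with their first derivatives, sum to $O(\nu)$. Neither the definition of a step nor the number of steps involves $R$, so the transformations agree on overlapping patches.
\end{proof}

In the channels we now use the new variables. Put $p_L=1/\omega(L)$. For $z,z^*=O(\eps)$, the conditions $p=\pm p_L$ define four sections of the energy surface, located at $\sigma=\pm L+O(\eps)$. On each of them $z$ is a coordinate and $dI\,d\theta$ is the invariant area. The two sections crossed on the way towards the diagonal are called \emph{entry sections}.

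Half of a period consists of a \emph{passage} from $\sigma\approx-L$ to $\sigma\approx L$, followed by a \emph{reflection} in the channel, during which $p$ goes from $p_L$ to $-p_L$. The other half is obtained by exchanging $q_1,q_2$ and $a,b$.

\begin{lemma}
Let $I_0=e^{-\xi/\eps}$. For some $c>0$, the reflection is holomorphic on the domain $|I-I_0|<cI_0$, $|\Im I|<c\,\eps I_0^3$, $|\Im\theta|<1$, and has the form
$$
(I,\theta)\mapsto(I,\ \theta+\Theta(I))+\nl,\qquad \frac{d\Theta}{dI}=-\frac{4}{3\eps I^3}\,(1+O(\beta^2)).
$$
A real reflection lasts a time $(2+o(1))/(\eps I)$ and has amplitude $(1+o(1))/(2I)$.
\end{lemma}

\begin{proof}
Let $p\in[-p_L,p_L]$ and $|I-I_0|<2cI_0$. The equation $\rho p^2+\omega I=1/2$ has the root $\omega=(I+\sqrt{I^2+p^2})^{-1}$. Near this root,
$$
h_\sigma=(p^2+I/\omega)\,(1+O(\beta^2+1/|\sigma|)),
$$
which is of order $1/|\sigma|$. Therefore $h=1/2$ can be solved for $\sigma$:
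$$
\sigma=\mathcal S(p,I)=\frac{1+O(\beta^2)}{2(I+\sqrt{I^2+p^2})^2}+O(1).
$$
The exact energy surface is $\sigma=\mathcal S+\nl$. Taking $p$ as the independent variable gives
$$
\frac{dI}{dp}=\nl,\qquad \frac{d\theta}{dp}=\frac1\eps\,\partial_I\mathcal S+\nl .
$$
The function $\mathcal S$ is real for real $I$, and $\int|\partial_I^2\mathcal S|\,dp=O(I_0^{-3})$ by Cauchy estimates. For small $c$ the solution thus stays in $|\Im\theta|<2$, and so in the patches. This proves the form of the map, with $\Theta=-\eps^{-1}\partial_I\int\mathcal S\,dp$.

The substitution $p=I\sinh t$ yields
$$
\int_{-p_L}^{p_L}\mathcal S\,dp=\frac{1+O(\beta^2)}{2I}\int_{-\infty}^\infty\frac{\cosh t\,dt}{(1+\cosh t)^2}=\frac{2}{3I}\,(1+O(\beta^2)).
$$
Cauchy estimates allow us to differentiate this twice, which gives $d\Theta/dI$. In the same way, the duration is
$$
\int\frac{dp}{\eps h_\sigma}=\frac{1+o(1)}{\eps I}\int_{-\infty}^\infty\frac{dt}{1+\cosh t}=\frac{2+o(1)}{\eps I}.
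$$
The amplitude follows from $|q|^2=2r$ and $\mathcal S(0,I)=(1+o(1))/(8I^2)$.
\end{proof}

\subsection{Passage through the diagonal}

Let $\delta$ be the image of $z=0$ under the passage. It measures the failure of adiabatic invariance. Put
$$
G=-\frac{\eps}{2\rho^2},\qquad Y=(W-G,\ W'),\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
We use the Hermitian norm of $Y$, which $e^{t\Omega}$ preserves for real $t$.

\begin{lemma}
We have $|\delta|\le\beta^{-1}e^{-1/\eps}$. For $|z|,|z^*|\le\varrho=10e^{-\xi_1/(2\eps)}$ the passage is holomorphic and
$$
z_{\rm out}=e^{i\vartheta(I)}z+\delta+O(\beta^4e^{-1/\eps}).
$$
Here $\vartheta$ is real for real $I$, and $\vartheta(I)=\vartheta(0)+O(\beta^2)$.
\end{lemma}

\begin{proof}
We continue the solutions to complex $\sigma$. At a fixed distance from $\pm i$, and for $|Y|\le\sqrt\eps$, equation (\ref{geo}) reads
$$
dY/d\sigma=\eps^{-1}\Omega Y+O(\eps+|Y|).
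$$
By Gronwall's inequality, the bound $Y=O(\eps)$ propagates along bounded horizontal segments. It also propagates over a distance $O(\eps)$ in any direction, so in this bound we need not distinguish the old and new $\sigma$. Near $\sigma=\pm L$ it is equivalent to $z,z^*=O(\eps)$. In particular, $z_{\rm out}=\sum S_{jk}z^jz^{*k}$ is holomorphic and $O(\eps)$ for $|z|,|z^*|\le\eps$.

On the vertical segments $\pm L+i[-1,1]$ we use Lemma 1. For $z,z^*=O(\eps)$ we have $h_I=\omega+O(\eps)$ and $h_p=2\rho p+O(\eps)=\omega+O(\eps)$. Hence
$$
\frac{dz}{d\sigma}=i\varpi z+\nl,\qquad \frac{dz^*}{d\sigma}=-i\varpi z^*+\nl,\qquad \varpi(\sigma,I)=\frac{h_I}{\eps h_p}=\frac1\eps+O(1).
$$
As long as $z,z^*$ remain $O(\eps)$, transport from a section to $\sigma=\pm L+i\gamma$, $|\gamma|\le1$, is therefore
\begin{equation}\label{vert}
(z,z^*)\mapsto\left(e^{-\gamma/\eps+\psi_\pm(I)}z,\ e^{\gamma/\eps-\psi_\pm(I)}z^*\right)+\nl,
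\end{equation}
with $\psi_\pm$ holomorphic and bounded.

Let $\gamma=\pm(1-\eta/2)$, and take initial data with $|z|,|z^*|\le\eps e^{-1/\eps}$. By (\ref{vert}) the solution is $O(\eps)$ on the left side of the rectangle with vertices $\pm L$, $\pm L+i\gamma$. By horizontal continuation it is holomorphic and $O(\eps)$ on the whole rectangle. We may thus replace the real path by the other three sides. This gives
$$
z_{\rm out}=e^{\gamma/\eps}\,\Psi_\gamma\!\left(e^{-\gamma/\eps}z,\ e^{\gamma/\eps}z^*\right)+\nl .
$$
The function $\Psi_\gamma$ is composed of the horizontal transport at height $\gamma$ and the factors $e^{\pm\psi_\pm}$. It is holomorphic and $O(\eps)$ on the bidisc of radius $\eps$.

Fix $n\geq4/\xi_1$ independently of $L$. For $j+k\le n$, Cauchy estimates give
$$
|S_{jk}|\le C\eps^{1-j-k}e^{(1-j+k)\gamma/\eps}+\nl .
$$
If $j-k\ne1$, one of the two signs of $\gamma$ gives $|S_{jk}|\le\beta^{-1}e^{-1/\eps}$. This includes $\delta=S_{00}$. On the bidisc of radius $2\varrho$, the terms of degree greater than $n$ sum to $O((\varrho/\eps)^{n+1})=O(\varrho e^{-1/\eps})$. Consequently
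$$
z_{\rm out}=\delta+zA(I)+O(\varrho\beta^{-1}e^{-1/\eps}),
$$
where $A$ is a polynomial with $A(0)=O(1)$ and $A(I)-A(0)=O(|I|/\eps^2)$. The formula for $z^*_{\rm out}$ contains the polynomial $\bar A$ with conjugate coefficients.

The Jacobian of the passage is one, while that of $(zA,z^*\bar A)$ is $d(IA\bar A)/dI$. Integrating in $I$, we find $A\bar A=1+O(\beta^{-1}e^{-1/\eps})$. It remains to set $e^{i\vartheta}=A/\sqrt{A\bar A}$ and to use $\varrho\le10\beta^5$.
\end{proof}

Chaos requires a lower bound on $\delta$. We obtain it from the singularity at $\sigma=i$.

\begin{lemma}
There is $c>0$ such that $|\delta|\geq c\,\eps^{1/2}e^{-1/\eps}$.
\end{lemma}

\begin{proof}
Let $W_-$ and $W_+$ be the solutions with $z=z^*=0$ on the initial and on the final section of the passage, respectively. By (\ref{vert}), they satisfy $Y=O(\eps)$ on $-L+i[0,1]$ and on $L+i[0,1]$, respectively.

\emph{Step 1. Continuation towards the singularity.} Put $Z=(\sigma-i)/\eps$, so that the prime is $d/dZ$. Consider the rectangle $|\Re\sigma|\le L$, $0\le\Im\sigma\le1-\eps T$, where $T$ is a large constant. There $T\le|Z|\le(L+1)/\eps$ and $G=-1/(2Z(\sigma+i))$. Hence
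$$
|G|,\ |\sigma G|\le\frac1{2|Z|},\qquad G'=O(|Z|^{-2}),\qquad r^2=\rho^2\,(1+O(|W/Z|)).
$$
Suppose that $|Y|\le M/|Z|$, with $M$ large and $T\geq M^3$. Then (\ref{geo}) gives $W''+W-G=-\sigma GW'+O(M^3|Z|^{-3})$, and so
\begin{equation}\label{est}
|Y'-\Omega Y|\le\frac{|Y|}{2|Z|}+\frac{C}{|Z|^2},
\end{equation}
with $C$ independent of $M$. The difference $D$ of the vectors $Y$ of two such solutions satisfies
\begin{equation}\label{dif}
|D'-\Omega D|\le\left(\frac1{2|Z|}+\frac{CM^2}{|Z|^2}\right)|D| .
\end{equation}

For $\Re Z\geq0$ we have $\int_0^\infty|Z+t|^{-2}dt\le\pi/(2|Z|)$. Integrating (\ref{est}) for $W_+$ horizontally from the right side, we get $|Z||Y|\le\pi M/4+C_1$, with $C_1$ independent of $M$. For large $M$ this is less than $M$. Thus $W_+$ extends to the right half of the rectangle and obeys $|Y|\le M/|Z|$ there. The same holds for $W_-$ on the left half.

\emph{Step 2. The inner equation.} As $\eps\to0$ with $Z$ fixed, (\ref{geo}) becomes
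\begin{equation}\label{inner}
W''=-(1+W'^2)\left[\frac W{1-W^2}+\frac{1-iW'}{4(iZ+W)}\right].
\end{equation}
Estimates (\ref{est}) and (\ref{dif}) hold for it with $G=i/(4Z)$. Write it as $Y'=\Omega Y+\mathcal R(Z,Y)$. Consider continuous functions $Y$ on $\{\Re Z\geq0,\ |Z|\geq T\}$, holomorphic in the interior, with $\sup|Z||Y|\le M$. For large $T$, the operator
$$
Y\mapsto-\int_0^\infty e^{-t\Omega}\,\mathcal R(Z+t,Y(Z+t))\,dt
$$
is a contraction of this ball. Its fixed point gives a solution $\mathcal W_+$ of (\ref{inner}). By symmetry, $\mathcal W_-(Z)=-\mathcal W_+(-Z)$ is a solution for $\Re Z\le0$, $|Z|\geq T$.

By (\ref{dif}), a nonzero difference of two solutions cannot decay faster than $|Z|^{-1/2}$ along a horizontal ray. So $\mathcal W_\pm$ are the only solutions with $|Y|\le M/|Z|$ on the rays $-iT\pm[0,\infty)$. By Step 1 and the Arzel\`a-Ascoli theorem, $(W_\pm,W_\pm')\to(\mathcal W_\pm,\mathcal W_\pm')$ at $Z=-iT$, uniformly in $a,b$.

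\emph{Step 3. The two limits differ.} Suppose that they are equal. Then $\mathcal W_+=\mathcal W_-$ on the ray $-i[T,\infty)$, and by symmetry also on $i[T,\infty)$. Together they form a solution $W$ of (\ref{inner}) that is holomorphic for $|Z|>T$ and vanishes at infinity.

Equation (\ref{inner}) describes geodesics of $(1-W^2)(iZ+W)^{-1/2}(dZ^2+dW^2)$. Introduce the null coordinates $\zeta,X$ by
$$
\zeta^2/4=-iZ-W,\qquad X=-iZ+W=\zeta^2/4+2W .
$$
The metric becomes a constant multiple of $(1-W^2)\,d\zeta\,dX$. The Euler-Lagrange equation of $\sqrt{(1-W^2)X_\zeta}$ is $F_\zeta=-2W$, where $F=(1-W^2)/X_\zeta$. Eliminating $W$ and $X$, we obtain
$$
\tfrac12\zeta F=1+FF_{\zeta\zeta}-\tfrac14F_\zeta^2 .
$$
Since $\zeta^{-2}$ is a local coordinate at $Z=\infty$, the series $F=\sum_{k\geq1}\phi_k\zeta^{-k}$ converges for large $\zeta$. The equation gives $\phi_1=2$, $\phi_2=\phi_3=\phi_4=0$ and
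$$
\phi_{l+3}=\sum_{j+k=l}\left(j^2+k^2+j+k-\tfrac12jk\right)\phi_j\phi_k,\qquad l\geq2 .
$$
All the weights are positive. The term with $j=1$ shows that $\phi_{k+4}\geq k^2\phi_k$. Hence the series diverges, a contradiction.

\emph{Step 4. Return to the real axis.} Let $D$ now correspond to $W_+-W_-$. By Steps 2 and 3, $|D|$ is bounded below at $Z=-iT$. We integrate (\ref{dif}) along the imaginary axis, using $\|\Omega\|=1$:
$$
|D|_{Z=-iT}\le C\eps^{-1/2}e^{1/\eps}\,|D|_{\sigma=0}.
$$
Transport from the final section to $\sigma=0$ is holomorphic and $O(\eps)$ on the bidisc of radius $\eps$. It thus has a bounded Lipschitz constant near the origin, and $|D|_{\sigma=0}\le C|\delta|$.
\end{proof}

\subsection{Poincar\'e map and Lyapunov exponents}

Let $(I_j,\theta_j)$ be the successive points of a trajectory on the entry sections. By Lemmas 3 and 4, $|\delta|/\sqrt I=O(\beta^4)$, and the error in Lemma 3 is $O(\beta^3|\delta|)$. We write that lemma in polar coordinates and compose with Lemma 2. After shifting the origin of $\theta$ on each entry section and adding constants to $\Theta$, we obtain
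\begin{equation}\label{map}
\begin{aligned}
I_{j+1}&=I_j+k_j(I_j)\,[\cos\theta_j+O(\beta^2)],\qquad k_j(I)=2|\delta_j|\sqrt I,\\
\theta_{j+1}&=\theta_j+\Theta_j(I_{j+1})+O(\beta^2).
\end{aligned}
\end{equation}
Here $\delta_j$ and $\Theta_j$ depend only on the parity of $j$. By Cauchy estimates, the errors remain $O(\beta^2)$ after differentiation in $\theta_j$ or $\ln I_j$.

Near a value $I_*=e^{-\xi/\eps}$ we use the coordinate $J=\tau(I-I_*)$, where $\tau=4/(3\eps I_*^3)$. In it, (\ref{map}) has the form of a standard map with parameter $K_j=\tau k_j(I_*)$. Lemmas 3 and 4 give
\begin{equation}\label{K}
\tfrac52\xi-1-o(1)\le\eps\ln K_j\le\tfrac52\xi-1+\eta+o(1).
\end{equation}
Within $[\xi_1+\eta,\xi_2-\eta]$, we call $\xi\le2/5-2\eta$ the \emph{regular zone} and $\xi\geq2/5+2\eta$ the \emph{chaotic zone}. In the first $K_j\le\beta^3$, and in the second $K_j\geq\beta^{-4}$.

The change from $(J,\theta)$ to the coordinates $(W,\Pi)$ on the diagonal, and its inverse, have derivatives at most $e^{O(1/\eps)}$. We may therefore compute $\eps\Lambda_N$ in the coordinates $(J,\theta)$, with an error $O(1/N)$.

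\paragraph{Tori in the regular zone.}
We use the KAM theorem in the following form \cite{Mo,Po,Sh}. Fix $c>0$. Let a real-analytic map preserve area and $\oint J\,d\theta$. Suppose that it differs by at most $\mu$ from $(J,\theta)\mapsto(J,\theta+\alpha-2J)$ on the domain $|\Re J|<2$, $|\Im J|,|\Im\theta|<c$. Then invariant curves with quasi-periodic motion cover the annulus $|J|\le1$, except for an area that tends to zero with $\mu$, uniformly in $\alpha$.

In the regular zone, the complex estimates of Lemmas 2 and 3 show that two steps of (\ref{map}) have this form with $\mu=O(\beta^2)$. The integral $\oint J\,d\theta$ is preserved because the flow preserves the action of a loop, and on a section this action is proportional to the enclosed area. Hence invariant tori contain all but a fraction $o(1)$ of each such annulus. On these tori each step has bounded derivative in $(J,\theta)$, so $\eps\Lambda_N\to0$.

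\paragraph{Exponents in the chaotic zone.}
Let $N\le\beta^{-1/2}$. During $N+1$ steps, $I$ changes by a relative amount $O(\beta^3)$. Consider an annulus $I_*\le I\le2I_*$. By preservation of area, the fraction of its points that meet the strips $|\sin\theta|<\beta$ during these steps is $O(N\beta)=o(1)$. For any other point, we center $J$ at its initial action and differentiate (\ref{map}):
$$
\begin{aligned}
dJ_{j+1}&=(1+o(1))\,dJ_j-K_j\,(\sin\theta_j+O(\beta^2))\,d\theta_j,\\
d\theta_{j+1}&=(1+o(1))\,d\theta_j-(1+o(1))\,dJ_{j+1}+o(1)\,dJ_j .
\end{aligned}
$$
This linear map has norm at most $3K_j$. It preserves the cone $|dJ|\le2|d\theta|$, and in the cone it multiplies $|d\theta|$ by at least $\beta K_j/2$. By (\ref{K}), as $N\to\infty$,
\begin{equation}\label{lyap}
\left|\eps\Lambda_N-(\tfrac52\xi-1)\right|\le\eta+o(1).
\end{equation}

\begin{proof}[Proof of Theorem 1]
Here $\eps=4\sqrt\kappa/(5|\ln|s||)$, and $a,b=e^{-(\lambda_*+o(1))/\eps}$ with $\lambda_*=2\sqrt\kappa/5$. The preceding results apply with any $\lambda<\lambda_*$.

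The Liouville volume of the energy surface is $2\pi$ times the area of the allowed region in the $q$-plane. There $dq_1dq_2=\eps\,d\sigma\,dW/(2r)$, $|W|\le1$ and $|\sigma|\le\eps^2/\min(a,b)^2$. The volume is therefore at most $8\pi\lambda_*+o(1)$.

Along trajectories leaving an entry section, the Liouville measure is $\eps^2dI\,d\theta\,dt$. To each point of an arc from one entry section to the next, assign the value of $\xi$ at the start of the arc. Different arcs are disjoint. A passage takes a time $O(1/\eps)$, so by Lemma 2 each arc lasts $(2+o(1))/(\eps I)$. On $[\xi_1,\xi_2]$, the two entry sections together give the measure
$$
2\cdot2\pi\eps^2\cdot\frac{2+o(1)}{\eps I}\,|dI|=(8\pi+o(1))\,d\xi .
$$

After letting $s\to0$, we let $\eta\to0$, $\xi_1\to0$ and $\xi_2\to\min(\lambda_*,2)$. The tori fill a volume at least $8\pi\min(\lambda_*,2/5)-o(1)$, which proves (a).

If $\kappa\le25$, then $\lambda_*\le2$, and the arcs exhaust the volume in the limit. So $\xi$ becomes uniformly distributed on $[0,\lambda_*]$. Outside a set of vanishing measure, $\eps\Lambda_N\to0$ in the regular zone and (\ref{lyap}) holds in the chaotic zone. Hence $\eps\Lambda_N$ converges in distribution to $\max(0,\sqrt\kappa\,\Xi-1)$. Substituting the value of $\eps$ proves (b).
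\end{proof}

\begin{proof}[Proof of Theorem 2]
Choose $\xi_1,\xi_2,\eta$ so that $\xi_0$ lies in the regular zone and $[\xi',\xi'']$ lies in the interior of the chaotic zone. Part (a) follows from the construction of tori and Lemma 2.

For (b) and (c) we use the method of \cite{AA}. A \emph{code} is a sequence $(\hat I_j)_{j\in\mathbb Z}$ of actions in the chaotic zone such that
$$
\Theta_{j-1}(\hat I_j)\in2\pi\mathbb Z,\qquad |\hat I_{j+1}-\hat I_j|\le k_j(\hat I_j)/2 .
$$
Given a code, we look for a solution of (\ref{map}) with
$$
t_j=\Theta_{j-1}(I_j)-\Theta_{j-1}(\hat I_j)\in[-2,2].
$$
This condition implies $I_j-\hat I_j=O(1/\tau)$, which is $O(\beta^4)$ times either of $k_0,k_1$. The first equation of (\ref{map}) then determines a unique $\theta_j\in[\pi/4,3\pi/4]$ as a function of $t_j,t_{j+1}$. Its derivatives are $O(1/K_j)$. The second equation holds modulo $2\pi$ if
$$
t_{j+1}=\theta_{j+1}-\theta_j+O(\beta^2).
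$$
The right side maps $[-2,2]^{\mathbb Z}$ into itself, with Lipschitz constant $o(1)$ in the supremum norm. Every code thus determines a trajectory.

Different codes give different trajectories, because $2<\pi$. Only neighboring indices are coupled, so the effect of changing a distant entry decays geometrically. The trajectory therefore depends continuously on the code in the product topology.

The permitted values of $\hat I_j$ have spacing $(2\pi+o(1))/\tau$. Take $\xi>\xi''$ in the interior of the chaotic zone, and an interval of length $\frac13\min_jk_j(I_*)$ around $I_*=e^{-\xi/\eps}$. For each parity it contains at least $\min_jK_j/20$ permitted values, and every sequence of these values is a code. This gives a full shift for $\mathcal P^2$, and (\ref{K}) gives the entropy bound in (b).

Since the spacing is much smaller than $k_j$, a code can also cross the whole chaotic zone in finitely many steps. With the amplitude formula of Lemma 2, this proves (c).
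\end{proof}

\section*{Conclusions}

For small $s$ the background field does regularize the two-mode Yang-Mills system, but only up to the energy density $E_c=8H^2/(25\ln^2|s|)$. On the logarithmic scale, the border between tori and large-scale chaos lies at the field amplitude $e^{2/(5\eps)}$. The transition takes place when the mass terms first allow this amplitude. Without them it is allowed at every energy, and horseshoes exist at arbitrarily low energy.

The chaotic zone has exponentially small area on a Poincar\'e section, and its excursions are exponentially long. This may explain why it was not seen in \cite{KP}, although for $E=\kappa E_c$ with $\kappa>1$ it occupies a finite fraction of the energy surface.

The results are asymptotic and do not cover large $s$. They do not exclude thin chaotic layers below $E_c$. The exponents in Theorem 1 are finite-time exponents, and we do not claim positive infinite-time exponents on a set of positive measure.

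\end{document}
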